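\documentclass[reprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\chi''_{\rm FCR}}
\newcommand{\cQ}{\chi''_{\rm Q}}
\newcommand{\cE}{\chi''_{\rm eq}}

\begin{document}
\title{Determining the Balance Between Aging and Rejuvenation in a Continuously Cooled Spin Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite-cooling-rate (FCR) and quench aging curves are compared analytically in a three-dimensional spherical spin glass with barrier exponent $\psi$ and chaos exponent $\zeta<1$, where $\zeta=0$ denotes no chaos. For $\psi<1+\zeta$, we prove that slow cooling for a time $t$ gives a larger ac susceptibility than a quench of the same age, as observed in CuMn. At all but a vanishing fraction of temperatures it gives the susceptibility of a quench of age $t/(\ln t)^{p+o(1)}$, with $p=\max(1,\zeta/\psi)$. For $\psi>1+\zeta$ the ordering is reversed. The observed ordering therefore occurs without any temperature chaos when $\psi<1$, and we show that the order grown during cooling is then fully retained. In that range chaos is signaled by $p>1$, and not by which curve lies higher.
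\end{abstract}

\maketitle

\section{Introduction}

A spin glass below its glass temperature $T_g$ does not reach equilibrium on laboratory time scales, so its response depends on how it was cooled. At fixed temperature the out-of-phase susceptibility $\chi''$ decreases with time, which is known as aging. When cooling resumes, the effect of the earlier aging fades, which is known as rejuvenation \cite{jonason}. In a continuous temperature sweep the two act together.

Freedberg, Schlagel, Orbach and Dahlberg measured their combined effect in a CuMn single crystal \cite{freedberg}. They compared $\cQ(T,t)$, recorded a time $t$ after a quench to $T$, with $\cF(T,t)$, recorded on reaching $T$ after cooling from $T_g$ at a constant rate for the same time $t$. Except at the lowest temperatures they found
\begin{equation}
\cF(T,t)>\cQ(T,t). \label{order}
\end{equation}
Order grows faster at higher temperature, so they argued that cumulative aging would give the opposite sign. They attributed Eq.~(\ref{order}) to rejuvenation, which they assumed to be caused by temperature chaos. They also concluded that the two protocols cannot be compared quantitatively until the interplay of aging and rejuvenation is better understood.

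Earlier theory offers two pictures. In the droplet theory \cite{fh,bm}, barriers grow with length as a power $\psi$, and equilibrium states at temperatures $\delta T$ apart decorrelate beyond a length $\delta T^{-1/\zeta}$. J\"onsson \textit{et al.} argued on this basis that continuous cooling arrests the effective age at a value set by the cooling rate \cite{ghost}. Simulations have also linked rejuvenation to chaos \cite{janus}. On the other hand, Bouchaud \textit{et al.} proposed that rejuvenation can occur in a fixed landscape, because cooling freezes long scales and exposes shorter ones \cite{microscope}. Berthier and Holdsworth demonstrated rejuvenation without chaos for temperature steps in the two-dimensional XY model \cite{bh}. Slow cooling over activated barriers was studied by scaling arguments in Ref.~\cite{hf}. To our knowledge, none of this work derives the relation between $\cF$ and $\cQ$, or determines which mechanisms can produce Eq.~(\ref{order}).

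In this paper we do both, for a model that contains activated growth and an adjustable amount of chaos. We obtain a law that converts one protocol into the other, and we find the threshold at which Eq.~(\ref{order}) changes sign. The results are asymptotic statements about the model for slow cooling, and they are proved in the Appendices. No new measurements or simulations are reported.

\section{Methods}

We use a spherical spin glass \cite{ktj,cd} with $N\to\infty$ normal modes. The mode amplitudes $X_n$ have energy $\frac12\sum_n\eps_nX_n^2$, with the three-dimensional Debye spectrum
\[
\eps=q^2,\qquad d\nu=3q^2dq,\qquad 0<q\le1 .
\]
The eigenvectors may be plane waves multiplied by random site signs (a Mattis model), or a random orthogonal basis (a frustrated mean-field model). In both cases the projections $u_n$ of a uniform field $h$ satisfy $\overline{u_nu_m}=\delta_{nm}$. The glass temperature is $T_g=(\int d\nu/\eps)^{-1}=1/3$.

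Each mode obeys a Langevin equation with unit white noise $\eta_n$,
\begin{align}
\dot X_n&=-\mu_n[(\eps_n-\lambda)X_n-hu_n]+\sqrt{2\mu_nT}\,\eta_n,\nonumber\\
\mu&=\exp(-q^{-\psi}/T). \label{lang}
\end{align}
The mobility $\mu$ is the Arrhenius factor for a Fisher--Huse barrier at length $1/q$, with $\psi>0$. It increases with $T$ for every mode. The multiplier $\lambda$ enforces $\int S\,d\nu=1$, where $S_q$ is the mean square amplitude, or weight, of mode $q$. Large-$n$ models with a power-law mobility are familiar from conserved coarsening \cite{cz}.

Chaos is introduced by letting the equilibrium pattern change with temperature, an idea taken from Ref.~\cite{ylb}. Let $\Gamma_q=\kappa q^{-\zeta}$ with $\kappa>0$ and $0<\zeta<1$, and let $\bar\Gamma=\int\Gamma\,d\nu$. When the temperature falls by $dT$, each pair of modes exchanges eigenvectors with probability $\Gamma_n\Gamma_m\,dT/(N\bar\Gamma)$. The spectrum is unchanged. A mode keeps its eigenvector over an interval $\delta T$ with probability $e^{-\Gamma_q\delta T}$, so the overlap length is $(\kappa\,\delta T)^{-1/\zeta}$. We write $\zeta=0$ for the model without chaos, in which $\kappa=0$ and the Hamiltonian does not depend on $T$.

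At cooling rate $r$, averaging over the noise and the exchanges gives the closed equations
\begin{align}
\dot S&=j+i,\qquad j=2\mu\,[T+(\lambda-\eps)S],\nonumber\\
i&=r\Gamma(\bar S-S),\qquad \bar S=\bar\Gamma^{-1}\!\int\Gamma S\,d\nu . \label{kin}
\end{align}
Without chaos, $i=0$. Since $\int i\,d\nu=0$, the constraint becomes
\begin{equation}
\int j\,d\nu=0 . \label{balance}
\end{equation}

The two protocols are as follows. A quench starts from the high-temperature state $S=1$ and evolves at fixed $T$ for a time $t$. An FCR run starts in equilibrium at $T_g$, where $S=T_g/q^2$, and follows $T(s)=T_g-rs$. It reaches $T$ at time $t=(T_g-T)/r$. Measuring temperatures lie in a fixed interval $[T_1,T_2]\subset(0,T_g)$.

The susceptibility is measured at a fixed frequency $\omega$ over a window $\tau_m$,
\begin{equation}
\chi''=\int_0^{\tau_m}\Big(1-\frac{\tau}{\tau_m}\Big)R(t,t-\tau)\sin\omega\tau\,d\tau , \label{chi}
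\end{equation}
where $R$ is the linear response of the magnetization per spin. The window is fixed and long enough to contain many periods, as specified in Appendix~\ref{appD}.

\section{Results and Discussion}

We begin with the quench, which serves as the reference.

\medskip\noindent\textbf{Result 1.} \textit{There is a constant $A(T)>0$ such that, as $t\to\infty$,}
\begin{equation}
\cQ(T,t)-\cE(T)=A(T)\,(T\ln t)^{-2/\psi}\,[1+o(1)] . \label{quench}
\end{equation}

The excess susceptibility is thus proportional to $\xi^{-2}$, where $\xi=(T\ln t)^{1/\psi}$ is the Fisher--Huse length. Longer correlations mean a lower susceptibility, and correlations grow faster at higher temperature. These are the premises used in Ref.~\cite{freedberg}. Our main result compares this curve with the FCR curve.

\medskip\noindent\textbf{Result 2.} \textit{(a) Let $\psi<1+\zeta$ and}
\begin{equation}
p=\max(1,\zeta/\psi).
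\end{equation}
\textit{Fix $0<\eta<1$. For all sufficiently small $r$ and every $T\in[T_1,T_2]$,}
\begin{equation}
\cF(T,t)>\cQ(T,t')\quad\text{for all } t'\ge \frac{t}{(\ln t)^{p-\eta}} . \label{lower}
\end{equation}
\textit{In particular Eq.~(\ref{order}) holds. Outside a set of temperatures whose length vanishes as $r\to0$,}
\begin{equation}
\cF(T,t)<\cQ\big(T,\,t/(\ln t)^{p+\eta}\big). \label{upper}
\end{equation}
\textit{(b) Let $\psi>1+\zeta$ and fix $M>0$. For all sufficiently small $r$ and every $T\in[T_1,T_2]$,}
\begin{equation}
\cF(T,t)<\cQ(T,t')\quad\text{for } t\le t'\le t(\ln t)^M . \label{reverse}
\end{equation}

Equations (\ref{lower}) and (\ref{upper}) are the conversion law: an FCR run of duration $t$ looks like a quench of age $t/(\ln t)^{p+o(1)}$. Outside the same small set of temperatures, the gap at equal times is
\begin{equation}
\frac{\cF-\cQ}{\cQ-\cE}=\frac{2p}{\psi}\,\frac{\ln\ln t}{\ln t}\,[1+o(1)] . \label{gap}
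\end{equation}
The leading term does not depend on $\omega$, $T$ or the size of $\kappa$. Table~\ref{tab} lists the three regimes.

\begin{table}[b]
\caption{Outcome of slow cooling. The first row requires chaos. The other two rows occur with or without it.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
Range & Ordering & $p$ & Dominant effect\\ \hline
$\psi<\zeta$ & FCR above & $\zeta/\psi$ & chaos\\
$\zeta<\psi<1+\zeta$ & FCR above & $1$ & freezing\\
$\psi>1+\zeta$ & FCR below & -- & cumulative aging
\end{tabular}
\end{ruledtabular}
\end{table}

Without chaos, one may ask whether Eq.~(\ref{order}) means that cooling has suppressed the growth of large correlated regions. The opposite is true.

\medskip\noindent\textbf{Result 3.} \textit{Let $\zeta=0$ and $\psi<1$. Fix $\delta>0$ and $T_1\le T<T'\le T_2$. When the FCR run reaches $T$, the modes with $1/q\ge(1-\delta)(T'\ln t)^{1/\psi}$ hold weight at least $1-T'/T_g-o(1)$. After a quench of the same age, the modes with $1/q\ge(1+\delta)(T\ln t)^{1/\psi}$ hold weight $o(1)$.}
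\medskip

The quantity $1-T'/T_g$ is the full equilibrium order parameter at $T'$. All of the order built at each higher temperature therefore survives, on lengths that the quench never reaches. The FCR sample has the longer correlations and also the larger susceptibility.

The proofs show how this comes about. The susceptibility is an increasing function of $\lambda$. Modes with $\eps<\lambda$ are unstable, and their largest growth rate $g$ also increases with $\lambda$. In a quench of age $t'$, this rate is roughly $1/t'$. It is therefore enough to find $g$ during cooling. We write $L=\ln(1/r)$ and consider the two limiting cases.

First, suppose there is no chaos. As the temperature falls, the fast modes give up weight at a rate of order $r$, and slow modes must absorb it. The order built earlier cannot do so, because it is frozen. Only the modes populated during the last temperature interval of order $1/L$ are still mobile, and they hold weight of order $1/L$. They must therefore grow at a rate $g\sim rL$, which is the rate found in a quench of age $t/L$. This gives $p=1$. It is a form of the fixed-landscape rejuvenation proposed in Ref.~\cite{microscope}.

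Second, suppose chaos is strong. The ordered weight is then scattered at a rate $r\xi^\zeta\sim rL^{\zeta/\psi}$ and must be regrown equally fast. This gives $p=\zeta/\psi$, the value suggested by combining the arrest argument of Ref.~\cite{ghost} with the Fisher--Huse law. Result 2 shows that this value applies only when $\zeta\ge\psi$.

Finally, the stable modes that are about to freeze can themselves absorb weight, at a rate of order $rL^{1-1/\psi}$. When this exceeds the supply $rL^{\zeta/\psi}$, no fast instability is needed and the FCR curve falls below the quench curve. This is the threshold $\psi=1+\zeta$.

We can now say what the equal-time comparison tests in this model. For $\psi>1$, Eq.~(\ref{order}) does imply chaos, and it further requires $\zeta\ge\psi-1$. For $\psi<1$, it holds with or without chaos. In that range the informative quantity is the quench age $t_{\rm eq}$ at which $\cQ$ equals $\cF$. Without chaos $t/t_{\rm eq}$ grows as $\ln t$, whereas chaos with $\zeta>\psi$ makes it grow as a higher power. This ratio can be read from the two sets of curves without assuming a fitting form, although determining $p$ requires a very wide range of cooling rates.

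Several limits should be noted. The barriers and the chaos are inputs to the model. In particular, $\psi$ is not required to exceed the stiffness exponent, which is $1$ here, as it is in the droplet theory. The position of the threshold may differ in a real material. We have not treated the line $\psi=1+\zeta$, the range $\zeta\ge1$, or logarithmic barriers. We also do not account for the large difference between the fitted power-law exponents of the two protocols in Ref.~\cite{freedberg}, and we make no claim that CuMn is free of chaos.

\section{Conclusions}

We have derived a quantitative relation between finite-cooling-rate and quench aging in a spin glass model with both activated growth and temperature chaos. For $\psi<1+\zeta$, cooling for a time $t$ produces the susceptibility of a quench of age $t/(\ln t)^{p+o(1)}$, with $p=\max(1,\zeta/\psi)$. For $\psi>1+\zeta$, cumulative aging dominates.

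This supports the view of Ref.~\cite{freedberg} that rejuvenation is responsible for the higher FCR curve. It also shows that this ordering alone establishes neither temperature chaos nor suppressed growth of order. The mechanism needs only an order parameter that increases on cooling and long scales that freeze first, so it may be relevant to other glasses as well.

\appendix

\section{Scales and Basic Bounds}\label{appA}

Integrals without a differential are over $d\nu$. Constants $c,C>0$ are independent of $r$ and uniform for $T\in[T_1,T_g]$. The symbol $\asymp$ means equality up to such constants, and $r$ is always sufficiently small. Put
\begin{gather*}
L=\ln(1/r),\quad \ell=\ln L,\quad q_0=L^{-1/\psi},\quad w=q_0^2/L,\\
\sigma=\zeta/\psi,\quad \phi=rL^\sigma,\quad \Delta=1/(rL).
\end{gather*}
For $x$ in a bounded range, define
\[
\Lambda_x(T)=\big\{T\,[L-(x+1+2/\psi)\ell]\big\}^{-2/\psi}.
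\]
At $\eps=\Lambda_x$ the mobility is exactly $rL^x/w$. Differentiation gives $\partial_x\Lambda_x\asymp\ell w$ and, during cooling, $\dot\Lambda_x\asymp rwL$. In a time $\Delta$, therefore, $\Lambda_x$ moves by $O(w)$. The mobility of a mode with $q\asymp q_0$ changes by a bounded factor in that time.

For $\eps\le\Lambda_x$ we have $d\ln\mu/d\eps\ge c/w$, so $\mu\le(rL^x/w)\,e^{-c(\Lambda_x-\eps)/w}$. Hence, for bounded $x$ and $x'$,
\begin{gather}
2\mu(\lambda-\eps)\le C\ell rL^x\quad(\eps\le\Lambda_x,\ \lambda\le\Lambda_{x'}),\label{E1}\\
\int_{\eps<\Lambda_x}\mu\asymp rL^{x-1/\psi}.\label{E2}
\end{gather}
For fixed $x'>x$, direct integration over $\eps>\Lambda_{x'}$ gives
\begin{gather}
\int\frac{1}{\eps-\Lambda_x}\le\frac1{T_g}+O(q_0\ell),\qquad
\int\frac{q^{-\zeta}}{\eps-\Lambda_x}\le C,\nonumber\\
\int\frac1{(\eps-\Lambda_x)^2}\le\frac{Cq_0}{w}.\label{E3}
\end{gather}

It is convenient to replace $S$ by $v=\eps-T/S<\eps$. Then $j=2\mu S(\lambda-v)$, and Eq.~(\ref{kin}) becomes
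\begin{equation}
\dot v=(\eps-v)\Big[2\mu(\lambda-v)+\frac rT+r\Gamma\Big(\frac{\bar S}{S}-1\Big)\Big]. \label{v}
\end{equation}
In a quench the last two terms are absent, and $r$ is used only to label scales. We repeatedly use the comparison principle for the scalar equation (\ref{v}).

By Eq.~(\ref{balance}), $\lambda$ is the average of $v$ with weight $\mu S$. The first term in Eq.~(\ref{v}) therefore cannot lower $\inf_q v$. With chaos, $\bar S\ge\kappa/\bar\Gamma\ge2/3$, while $v\le-1$ implies $S\le1/3$. The last term is then positive whenever $v\le-1$. In both protocols it follows that
\begin{equation}
v\ge-1,\qquad |\lambda|\le1,\qquad S\ge T/2 . \label{apriori}
\end{equation}
An FCR run starts from $v=\lambda=0$, so without chaos it has $v\ge0$ throughout.

With chaos we also need
\begin{equation}
\bar S\le CL^\sigma . \label{Sbar}
\end{equation}
Let $\bar S_m$ be the running maximum of $\bar S$, and let $q_b=(2T_gL)^{-1/\psi}$. For $q\le q_b$ we have $\mu\le r^2$. As the run lasts less than $1/r$, Eq.~(\ref{kin}) gives $S\le2(T_g/q^2+\bar S_m)$ for these modes. The other modes have total weight at most $1$. Thus $\bar S_m\le C(q_b^{-\zeta}+q_b^{1-\zeta}+q_b^{3-\zeta}\bar S_m)$, which proves Eq.~(\ref{Sbar}).

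\section{The Quench}\label{appB}

\subsection{The multiplier decreases}

Differentiating Eq.~(\ref{balance}) gives
\[
2\dot\lambda\int\mu S=\int kj,\qquad k=2\mu(\eps-\lambda).
\]
Suppose that $\{q:j>0\}$ is an interval extending from $0$ to $q_*$. Since $j>0$ whenever $\eps\le\lambda$, we have $k(q_*)\ge0$. The function $k$ is increasing wherever it is positive. Hence $k-k(q_*)$ and $j$ have opposite signs, and $\int kj=\int[k-k(q_*)]j\le0$. The inequality is strict unless $j\equiv0$. That would require $S=T/(\eps-\lambda)$ with $\lambda\le0$, and so $\int S\le T/T_g<1$, which is impossible. Therefore $\dot\lambda<0$.

The interval property holds initially, because $v=q^2-T$ increases with $q$. It persists as long as $\lambda$ has not increased. To see this, let $q<q'$ and suppose $v_{q'}<\lambda$ at some time. A mode with $v\ge\lambda$ keeps that property while $\lambda$ is nonincreasing, so $v_{q'}<\lambda$ at all earlier times. For $v\le\lambda$, the right side of Eq.~(\ref{v}) increases with $q$. Comparison gives $v_q\le v_{q'}<\lambda$, as required. There is thus no first time at which $\dot\lambda=0$, and $\lambda$ decreases for all time.

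\subsection{Its value}

Let $t_x=1/(rL^x)$. We show that, for fixed $x$ and $\eta>0$,
\begin{equation}
\Lambda_{x-\eta}<\lambda_{\rm Q}(t_x)<\Lambda_{x+\eta}. \label{Q}
\end{equation}
It suffices to take $\eta<\min(1,1/\psi)$.

Monotonicity gives $S(t)\ge\exp[2\mu(\lambda(t)-\eps)t]$. If $\lambda(t_x)\ge\Lambda_{x+\eta}$, the modes with $\Lambda_{x+\eta/3}<\eps<\Lambda_{x+\eta/2}$ have $S\ge\exp(cL^{\eta/3})$. Their measure is at least $L^{-C}$, which violates $\int S=1$. This proves the upper bound.

Now suppose $\lambda(t_x)\le\Lambda_{x-\eta}$. We evaluate the total weight at $t'=t_xL^{\eta/2}$, splitting the modes at $\eps_1=\Lambda_{x-\eta/4}$. For $\eps>\eps_1$, Eq.~(\ref{kin}) gives
\[
S(t')\le\frac{T}{\eps-\Lambda_{x-\eta}}+S(t_x)\exp(-cL^{\eta/4}).
\]
By Eq.~(\ref{E3}) these modes hold at most $T/T_g+o(1)$.

For $\eps\le\eps_1$ we bound the growth exponent $\int_0^{t'}2\mu(\lambda-\eps)_+ds$ on three intervals, with $m=2+2/\psi$.
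\begin{itemize}
\item Before $t_{x+m}$, the bound $\lambda\le1$ gives a contribution of at most $2/L$.
\item From $t_{x+m}$ to $t_x$, we have $\lambda\le\Lambda_{x+m+1}$, and Eq.~(\ref{E1}) gives $C\ell L^{-\eta/4}$.
\item From $t_x$ to $t'$, only modes with $\eps<\Lambda_{x-\eta}$ contribute, and Eq.~(\ref{E1}) gives $C\ell L^{-\eta/2}$.
\end{itemize}
The exponent is $o(1)$. By Eq.~(\ref{E2}), these modes hold at most
\[
2\int_{\eps\le\eps_1}(1+2T\mu t')\le C(q_0^3+L^{\eta/4-1/\psi})=o(1).
\]
The total weight is below $1$, a contradiction. This proves Eq.~(\ref{Q}).

\section{Finite Cooling Rate}\label{appC}

Here $\Lambda_x$ means $\Lambda_x(T(s))$, which increases with time. To bound $\lambda$ by a curve $\Lambda(s)$, we show that Eq.~(\ref{balance}) would fail at their first contact.

\subsection{A rough upper bound}

When $v\ge0$ we have $1/S\le q^2/T$. By Eq.~(\ref{Sbar}), the last two terms in the bracket of Eq.~(\ref{v}) then sum to at most $C_1\phi$. Suppose that $\lambda\le\Lambda$ up to time $s$, where $\Lambda\ge0$ is nondecreasing. Since $\mu$ decreases with time, comparison gives
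\begin{equation}
v\le\Lambda+C_1\phi/(2\mu). \label{vup}
\end{equation}
At a first contact $\lambda=\Lambda$, this implies $j\ge-C_1\phi S$. Equation (\ref{balance}) then requires
\begin{equation}
\int j_+\le C_1\phi . \label{supply}
\end{equation}

Take $\Lambda=\Lambda_K$ with $K=\sigma+1+1/\psi$. Modes with $\eps<\Lambda_K$ have $j\ge2\mu T$ at contact, so Eq.~(\ref{E2}) gives $\int j_+\ge c\phi L$. This contradicts Eq.~(\ref{supply}). Hence
\begin{equation}
\lambda<\Lambda_K \label{rough}
\end{equation}
throughout the run, for all $\psi$ and $\zeta$.

\subsection{The case $\psi>1+\zeta$}

Here $\sigma<1-1/\psi$. We show that, for every fixed $x\le0$,
\begin{equation}
\lambda_{\rm FCR}<\Lambda_x . \label{B}
\end{equation}
Let $s$ be the first contact with $\Lambda=\Lambda_x$. Consider the modes with $\Lambda_2\le\eps\le\Lambda_3$ at time $s$. On the interval $J=[\max(0,s-\Delta),s]$ they satisfy $\eps-\Lambda\asymp\ell w$ and $\mu\asymp\mu(s)\ge rL^2/w$.

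Put $y=\Lambda-v$. While $|y|\le w$, Eq.~(\ref{v}) gives
\[
\dot y\ge crwL-C\ell w\,(\mu y_++\phi).
\]
Since $\sigma<1$, the term containing $\phi$ is negligible. Let $y_*=c'rL/(\ell\mu(s))$ with $c'$ small, and note that $y_*\ll w$. Then $\dot y\ge crwL/2$ whenever $|y|\le y_*$.

At the start of $J$, Eq.~(\ref{vup}) gives $y\ge-y_*$. The rise from $-y_*$ to $y_*$ takes a time of at most $C\Delta/(\ell L)<\Delta$. If $J$ starts at time $0$, then $y=\Lambda>y_*$ already. In either case $y(s)\ge y_*$, so
\[
j=\frac{2\mu Ty}{\eps-\Lambda+y}\ge\frac{crL}{\ell^2w}.
\]
These modes have measure $\asymp q_0\ell w$. Hence $\int j_+\ge crL^{1-1/\psi}/\ell\gg\phi$, which contradicts Eq.~(\ref{supply}) and proves Eq.~(\ref{B}).

\subsection{Location of the weight}

For the rest of this Appendix, $\psi<1+\zeta$, that is, $\sigma>1-1/\psi$. Fix $T_3\in(T_2,T_g)$.

For $\eps\ge\Lambda_{K+1}$ we have $\phi/\mu\ll w$. Equations (\ref{vup}) and (\ref{rough}) then give $v\le\Lambda_{K+1/2}$. By Eq.~(\ref{E3}),
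\begin{equation}
\int_{\eps\ge\Lambda_{K+1}}S\le T/T_g+o(1). \label{fast}
\end{equation}
For $T\le T_3$, a weight of at least $c$ thus lies at $q\le Cq_0$. With chaos this implies
\begin{equation}
\bar S\ge cL^\sigma . \label{Sbarlow}
\end{equation}

Next let $W$ be the weight in the band $\Lambda_{-1}<\eps<\Lambda_{K+1}$ at a time $s$ with $T(s)\le T_3$. We claim that
\begin{equation}
W\le C\ell L^{\sigma-p}. \label{W}
\end{equation}
Hold $a=\Lambda_{-2}(T(s))$ fixed, and at earlier times define
\[
E=\int_{\eps>a}\Big(S-\frac{T}{\eps-a}\Big)_+ .
\]
The integrand is positive exactly when $v>a$, so
\[
\dot E=\int_{v>a}\Big(j+i+\frac r{\eps-a}\Big).
\]
The $j$ term is nonpositive. Indeed, if $\lambda\le a$ then $j<0$ on the domain of integration. If $\lambda>a$ then $j>0$ on its complement, and Eq.~(\ref{balance}) applies. The $i$ term is at most $r\bar\Gamma\bar S\le C\phi$. The last term is at most $r/T$, because $1/(\eps-a)<S/T$ on the domain. Thus $\dot E\le C\phi$.

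At time $s-C\ell\Delta$, with $C$ large, we have $\Lambda_{K+1}\le a$. Every mode with $\eps>a$ then has $v\le\Lambda_{K+1/2}<a$, so $E=0$. Therefore $E(s)\le C\ell L^{\sigma-1}$. The integral of $T/(\eps-a)$ over the band is at most $Cq_0\le CL^{\sigma-1}$. Hence $W\le C\ell L^{\sigma-1}$. Together with $W\le1$, this proves Eq.~(\ref{W}).

\subsection{The sharp lower bound}

We show that, for every $\eta>0$ and all $T\le T_2$,
\begin{equation}
\lambda_{\rm FCR}>\Lambda_{p-\eta}. \label{Alow}
\end{equation}
Take $\eta<1$ and $x=p-\eta/2$. Let $s_0$ be the time at which $T=T_3$. For $s\ge s_0$ we use the curve $\Lambda=\Lambda_x-B(s)$, with $B$ chosen as follows.
\begin{itemize}
\item Without chaos, $B$ falls linearly from $2\Lambda_x(T_1)$ at $s_0$ to $0$ at $T=T_2$, and then remains $0$. Set $b=0$.
\item With chaos, $B=2\exp[-\ell^2r(s-s_0)]$. Set $b=\ell^2$.
\end{itemize}
In both cases $B\ll w$ for $T\le T_2$, and
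\[
0\le\dot\Lambda\le C_2rq_0^2+brB=o(\phi).
\]
By Appendix~\ref{appA}, $v-\Lambda\ge cq_0^2$ at $s_0$ for every mode, so $\lambda>\Lambda$ there. It suffices to exclude a first contact at some $s>s_0$. We divide the modes at that time into three groups.

\textit{(i) Modes with $q\ge1/2$ release weight.} Suppose $v-\Lambda=c_2\phi$ at some time in $[s_0,s]$, where $c_2$ is small. Then $\eps-v\ge1/5$ and $S\le2$. The first term in the bracket of Eq.~(\ref{v}) is at least $-2c_2\phi$. The other two sum to at least $c\phi$. Without chaos this is because $\phi=r$, and with chaos it follows from Eq.~(\ref{Sbarlow}). Hence $\dot v>\dot\Lambda$, and $v-\Lambda$ cannot fall below $c_2\phi$. At contact,
\[
\int_{q\ge1/2}j\le-c\phi .
\]

\textit{(ii) Modes with $\Lambda_p<\eps<1/4$ absorb little.} For such a mode define
\[
P=\frac{C_2rq_0^2}{\eps-\Lambda_x}+br+r\Gamma .
\]
Both $P$ and $1/\mu$ are nondecreasing on $[s_0,s]$. If $v=\Lambda-P/(2\mu)$, then Eq.~(\ref{v}) gives
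\[
\dot v\ge(\eps-\Lambda_x+B)(P-r\Gamma)\ge\dot\Lambda .
\]
By comparison, $v\ge\Lambda-P/(2\mu)$. At contact, $j$ is positive only if $v<\Lambda$, and then $S\le T/(\eps-\Lambda_x)$. Thus $j\le TP/(\eps-\Lambda_x)$. By Eq.~(\ref{E3}), this group contributes at most
\[
Cr\,(L^{1-1/\psi}+b+\kappa)=o(\phi).
\]
Here we used $\sigma>1-1/\psi$, and that $b=\kappa=0$ when $\sigma=0$.

\textit{(iii) Modes with $\eps\le\Lambda_p$ absorb little.} By Eq.~(\ref{E2}), the term $2\mu T$ in $j$ contributes at most $CrL^{p-1/\psi}=o(\phi)$. The term $2\mu(\lambda-\eps)S$ is positive only for $\eps<\Lambda_x$. By Eqs.~(\ref{E1}) and (\ref{W}), the modes above $\Lambda_{-1}$ contribute at most
\[
C\ell rL^xW\le C\ell^2L^{-\eta/2}\phi .
\]
The modes below $\Lambda_{-1}$ contribute at most $C\ell r/L$. Both are $o(\phi)$.

The three groups together give $\int j<0$, which contradicts Eq.~(\ref{balance}). This proves Eq.~(\ref{Alow}).

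\subsection{The matching upper bound}

Divide the run from $T_2$ to $T_1$ into windows of duration $\Delta$, and fix $0<\eta<1$. In each window consider the modes with $\Lambda_{p+\eta}\le\eps\le\Lambda_{p+2\eta}$ at its start. They begin with $S\ge T_1/2$ and have measure at least $L^{-C}$. At least one of them must therefore end with $S\le L^C$.

For that mode, $d\ln S/ds\ge2\mu(\lambda-\eps)-r\Gamma$ and $r\Gamma\Delta\le CL^{\sigma-1}$. Integrating over the window gives
\[
\int2\mu(\lambda-\eps)\,ds\le C\ell L^{p-1}.
\]
Now write $\lambda-\eps=(\lambda-\Lambda_{p-\eta})-(\eps-\Lambda_{p-\eta})$. The first bracket is positive by Eq.~(\ref{Alow}), and the second is at most $C\eta\ell w$. The mobility varies by a bounded factor, and $\mu\Delta\ge cL^{p+\eta-1}/w$. The window average of $\lambda-\Lambda_{p-\eta}$ is therefore at most $C(\eta+L^{-\eta})\ell w$, with $C$ independent of $\eta$.

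By Markov's inequality, $\lambda\ge\Lambda_{p+\eta'}$ for at most a fraction $C(\eta+L^{-\eta})/\eta'$ of the time. Let $r\to0$ and then $\eta\to0$. For each $\eta'>0$ we obtain
\begin{equation}
\lambda_{\rm FCR}<\Lambda_{p+\eta'} \label{Aup}
\end{equation}
outside a set of temperatures of vanishing length.

\section{The Susceptibility}\label{appD}

\subsection{The multiplier varies slowly}

Consider an FCR run at $T\le T_2$, or a quench at any time later than some $t_x$. Over the preceding time $2r^{-1/2}$, Eqs.~(\ref{E1}), (\ref{Q}) and (\ref{rough}) give
\[
g=\sup_q2\mu(\lambda-\eps)_+\le r^{1/2}.
\]
Let $z=\lambda-v$, and define
\[
D=\int\mu Sz^2,\qquad G=\int(\eps S-T\ln S).
\]
By Eq.~(\ref{apriori}) and Jensen's inequality, $|z|\le2$ and $0\le G\le C$. By Eq.~(\ref{Sbar}), $\int|i|\le C\phi$.

We differentiate, using $\int\mu Sz=0$, $zS=T+(\lambda-\eps)S$, $\dot\mu\le0$ and $\int\ln S\le0$. The result is
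\begin{align*}
\dot G&\le-2D+C\phi,\\
\dot D&\le-2T\!\int\mu^2z^2+\int2\mu(\lambda-\eps)\,\mu Sz^2+C\phi\\
&\le gD+C\phi .
\end{align*}
The first inequality shows that every interval of duration $r^{-1/2}$ contains a time with $D\le Cr^{1/2}$. The second then gives $D\le Cr^{1/2}L^\sigma$ at the end of the interval.

Differentiating Eq.~(\ref{balance}) gives
\[
\dot\lambda\int\mu S=-\dot T\int\mu-\int\dot\mu Sz+\int\mu(\eps-\lambda)(j+i).
\]
Here $\int\mu S\ge c$ and $|\dot\mu|\le Cr$. By the Cauchy--Schwarz inequality, $|\dot\lambda|\le C(\sqrt D+\phi)\le r^{1/5}$ throughout the measuring window.

\subsection{From the multiplier to the response}

The field changes $\lambda$ only at second order. Within the window, a fraction $O(r)$ of the modes exchange eigenvectors, and each mobility changes by $O(r)$. Equation (\ref{lang}) and $\overline{u_nu_m}=\delta_{nm}$ therefore give
\[
R(t,t-\tau)=\int\mu\,e^{-\mu(\eps-\lambda(t))\tau}+O(r^{1/5}).
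\]
Substitution in Eq.~(\ref{chi}) yields, for both protocols,
\begin{equation}
\chi''=F_T(\lambda)+O(r^{1/5}), \label{F}
\end{equation}
with the same smooth function $F_T$. Equilibrium below $T_g$ has $\lambda=0$, so $\cE=F_T(0)$.

For $-1\le\lambda\le0$, put $k=\mu(\eps-\lambda)>0$. Then
\[
F_T'(\lambda)=\int d\nu\,\mu^2\int_0^{\tau_m}\Big(1-\frac\tau{\tau_m}\Big)\tau e^{-k\tau}\sin\omega\tau\,d\tau .
\]
The factor multiplying $\sin\omega\tau$ vanishes at both ends and has a single maximum, of height at most $1/k$. Integration by parts bounds the $d\nu$ integrand by $2/(\omega\eps)$, which is integrable. As $\tau_m\to\infty$, it follows that
\[
F_T'(\lambda)\to\int\frac{2\mu^2k\omega}{(k^2+\omega^2)^2}>0,
\]
uniformly in $T$ and $\lambda$. We fix $\tau_m$ large enough that $F_T'\ge c$ on $[-1,0]$. By continuity, $F_T'\ge c/2$ also for small positive $\lambda$.

\subsection{Proofs of Results 1--3}

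Since $r^{1/5}\ll w$, Eq.~(\ref{F}) turns a separation of order $\ell w$ between two values of $\lambda$ into a strict ordering of the susceptibilities. Note also that $t\asymp1/r$ and $\ln t=L+O(1)$.

Result 1 follows from Eq.~(\ref{Q}) with $r=1/t$ and $x=0$, with $A(T)=F_T'(0)$.

For Result 2, we use Eq.~(\ref{Q}) and the monotonicity of $\lambda_{\rm Q}$. For $t'\ge t/(\ln t)^{p-\eta}$ they give $\lambda_{\rm Q}(t')<\Lambda_{p-\eta/2}$. Equation (\ref{Alow}) gives $\lambda_{\rm FCR}>\Lambda_{p-\eta/4}$, which proves Eq.~(\ref{lower}). In the same way, Eq.~(\ref{Aup}) with $\eta'=\eta/4$ proves Eq.~(\ref{upper}), and Eq.~(\ref{B}) with $x=-M-2$ proves Eq.~(\ref{reverse}). Equation (\ref{gap}) follows from $\Lambda_x/\Lambda_0=1+(2x/\psi)(\ell/L)+o(\ell/L)$.

For Result 3, Eqs.~(\ref{fast}) and (\ref{W}) show that at temperature $T'$ the modes with $\eps\le\Lambda_{-1}(T')$ hold weight at least $1-T'/T_g-o(1)$. By Eq.~(\ref{Alow}), $\lambda$ exceeds their energies at all later times, so their weight only increases. Their lengths $1/q$ are at least $[1-o(1)](T'\ln t)^{1/\psi}$. In the quench, the modes with $1/q\ge(1+\delta)(T\ln t)^{1/\psi}$ have $\mu t\to0$. They keep $S=1+o(1)$, and their measure is $o(1)$. This completes the proofs.

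\end{document}
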